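\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rk}[thm]{Remark}

\title[Omega-limit sets near singular-hyperbolic attractors]
{Singular omega-limit sets near singular-hyperbolic attractors: an elementary proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $U$ be an isolating block of a singular-hyperbolic attractor of a
three-dimensional vector field $X$. Carballo and Morales proved that, for
every $Y$ close to $X$, the omega-limit set $\omega_Y(x)$ of a generic point
$x\in U$ contains a singularity. We give a short proof, valid in any dimension,
that uses no invariant manifolds, cross-sections, shadowing or periodic
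orbits. It shows that a generic non-singular omega-limit set would attract a
neighborhood of uniform size, and that this neighborhood would contain a singularity.
\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a vector field with flow $X_t$ on a closed Riemannian manifold $M$.
The {\em omega-limit set} $\omega_X(x)$ consists of the limits of the
sequences $X_{t_n}(x)$ with $t_n\to\infty$. Near a hyperbolic attractor these
sets are controlled by structural stability: after a small perturbation, a
generic orbit of the basin still accumulates on the whole continuation of the
attractor. A singular-hyperbolic attractor, in contrast, may lose its
transitivity under perturbation. Carballo and Morales \cite{cm} found a
property that always survives in dimension three: generic orbits keep
accumulating on the singularities.

Their proof starts from a theorem of Morales \cite{m}, according to which the
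attractors of the perturbed field are singular. From it they deduce that the
unstable manifold of each periodic orbit meets the stable manifold of a
singularity. They conclude by means of shadowing, the stable foliation,
topological dimension and Bowen's theory of one-dimensional hyperbolic sets.
Arbieto, Morales and Senos \cite{ams} later obtained the stronger conclusion
that the stable manifolds of the singularities are dense; see also \cite{bm}.
These works are three-dimensional and rely on singular partitions and on
closing and connecting lemmas. Crovisier and Yang \cite{cy} proved robust
transitivity in any dimension, but for an open and dense set of vector fields
rather than for all of them.

The shortest route we know through the literature is to show, with the theory
of hyperbolic sets, that a failure of the theorem produces a hyperbolic
attractor, and then to apply \cite{m} or its higher-dimensional version by
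L\'opez \cite{l}. The difficulty then lies in those two papers. They argue in
two cases, according to whether the hyperbolic attractors approach a
singularity, using invariant manifolds and the geometry of cross-sections near
Lorenz-like singularities.

The proof below uses none of these results. Suppose that the omega-limit set
$K$ of a generic point is non-singular. A minimization argument shows that
every geodesic realizing the distance from a point to $K$ leaves $K$
orthogonally to the central direction. Such a geodesic points almost in the
stable direction, so the flow halves the distance to $K$. This happens on a
neighborhood whose size depends neither on $K$ nor on the perturbation. By
transitivity the neighborhood contains the original attractor, and hence a
singularity. But the distance from a fixed point to $K$ can be halved only if
it is zero. Apart from the Baire theorem and basic facts on differential
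equations, the only input is the persistence of dominated splittings.

Several ingredients have precedents. The closest is the last step of
\cite{l}, a paper modeled on \cite{m}, where one picks the point of a
hyperbolic attractor in a cross-section that is nearest to the stable manifold
of a singularity. Describing tangency to a closed set by its exterior normals
goes back to Bony \cite{bo}. Penalized minimization is standard for viscosity
solutions \cite{cil}. Rescaling at a maximum to produce a bounded orbit is a
device from the theory of quasi-Anosov systems \cite{ma}.

We turn to the precise statements. Vector fields are of class $C^1$ and
closeness refers to the $C^1$ topology, so the results hold in every $C^r$
topology, $r\geq1$. We write $B_\delta(A)$ for the open $\delta$-neighborhood of
$A$. A compact invariant set is {\em singular} if it contains a zero of the
vector field.

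\begin{defi}[Attractor]
A non-empty compact invariant set $\Lambda$ is {\em attracting} if it has a
compact neighborhood $U$, called an {\em isolating block}, such that
$X_t(U)\subset U$ for all large $t$ and $\Lambda=\bigcap_{t\geq0}X_t(U)$.
It is an {\em attractor} if moreover $\Lambda=\omega_X(z)$ for some
$z\in\Lambda$. A subset of $U$ is {\em residual in $U$} if its complement in
$U$ is a countable union of nowhere dense subsets of $M$.
\end{defi}

\begin{rk}
The condition $X_t(U)\subset U$ for large $t$ says that $U$ lies in the basin
of $\Lambda$. It is tacit in \cite{cm}, and it is needed: otherwise one could
add to $U$ a small distant ball attracted to a sink. When $U$ is the closure of
its interior, as is also tacit in \cite{cm}, our notion of residual set is the
usual one for the space $U$.
\end{rk}

\begin{defi}[Singular-hyperbolic set]
\label{sh}
A {\em singular-hyperbolic splitting} over a compact invariant set $\Lambda$
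is a continuous invariant splitting $T_\Lambda M=E^s\oplus E^c$ for which there
are $C,\lambda>0$ such that, for all $p\in\Lambda$ and $t\geq0$:
\begin{enumerate}
\item $\|DX_t|E^s_p\|\leq Ce^{-\lambda t}$;
\item $\|DX_t|E^s_p\|\cdot\|(DX_t|E^c_p)^{-1}\|\leq Ce^{-\lambda t}$;
\item $|\det (DX_t|P)|\geq C^{-1}e^{\lambda t}$ for every plane $P\subset E^c_p$.
\end{enumerate}
The set $\Lambda$ is {\em singular-hyperbolic} if it has such a splitting, is
singular, and all its singularities are hyperbolic.
\end{defi}

In dimension three $E^c$ is a plane field and this is the definition used in
\cite{cm}. In higher dimensions such sets are usually called
sectional-hyperbolic. The choice of Riemannian metric affects only the constants.

\begin{mainthm}
\label{A}
Let $\Lambda$ be a singular-hyperbolic attractor of $X$ with isolating block
$U$. For every $Y$ sufficiently close to $X$, the set
$\{x\in U:\omega_Y(x)\mbox{ is singular}\}$ is residual in $U$.
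\end{mainthm}

For completeness we also derive the application given in \cite{cm}.

\begin{mainthm}
\label{B}
Suppose in addition that $\Lambda$ has exactly one singularity. Then every $Y$
sufficiently close to $X$ has a chain-transitive Lyapunov stable set
$L\subset U$ such that $\{x\in U:\omega_Y(x)\subset L\}$ is residual in $U$.
\end{mainthm}

Section 2 collects standard facts. Section 3 defines the Property (N) and
proves it for generic non-singular omega-limit sets. Section 4 shows that the
distance to a set with this property is uniformly contracted. Theorems \ref{A}
and \ref{B} are proved in Sections 5 and 6.

\section{Preliminary lemmas}

From now on $X$, $\Lambda$ and $U$ are as in Theorem \ref{A}.

\begin{lemma}[Trapping]
\label{trap}
For every $\epsilon>0$ there is $S>0$ such that
$Y_t(U)\subset B_\epsilon(\Lambda)$ for all $t\geq S$ and all $Y$ close to $X$.
\end{lemma}

\begin{proof}
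We may assume $B_\epsilon(\Lambda)\subset U$. For any $r>0$, the set $X_t(U)$
lies in $\bigcap_{0\leq s\leq r}X_s(U)$ when $t$ is large, and these compact
sets decrease to $\Lambda$ as $r\to\infty$. So there is $S>0$ with
$X_t(U)\subset B_\epsilon(\Lambda)$ for $t\in[S,2S]$. The same inclusions hold for $Y$
close to $X$, and every $t\geq S$ is a sum of numbers in $[S,2S]$.
\end{proof}

The next statement is the one result that we quote.

\begin{lemma}[Persistence of the splitting]
\label{split}
There is a compact neighborhood $W$ of $\Lambda$ such that, for $Y$ close to
$X$, the maximal invariant set of $Y$ in $W$ has a singular-hyperbolic
splitting $E^s\oplus E^c$. It depends continuously on the pair formed by $Y$
and the base point, and for $Y=X$ it extends the splitting of $\Lambda$.
\end{lemma}

For a dominated splitting, that is, for condition (2), this is the usual cone
field criterion \cite[Appendix B.1]{bdv} applied to the time-one map. The
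splitting obtained is flow invariant by uniqueness. Conditions (1) and (3)
amount to strict inequalities at a single large time, so they persist by continuity.

Following the classical notation for prolongational limit sets, let $J^+_Y(x)$
be the set of limits of sequences $Y_{t_n}(x_n)$ with $x_n\to x$ and
$t_n\to\infty$. It contains $\omega_Y(x)$. The following fact is well known;
compare \cite{ak}.

\begin{lemma}[Generic points]
\label{baire}
For every vector field $Y$, the equality $J^+_Y(x)=\omega_Y(x)$ holds outside a
countable union of nowhere dense subsets of $M$.
\end{lemma}

\begin{proof}
For $O$ in a countable basis of $M$ and $m\in\mathbb N$, the set
$G_{O,m}=\bigcup_{t\geq m}Y_{-t}(O)$ is open, so its boundary is nowhere dense.
Let $x$ belong to none of these boundaries and let $z\in J^+_Y(x)$. Whenever
$z\in O$, the point $x$ lies in the closure of $G_{O,m}$, hence in $G_{O,m}$,
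for every $m$. Thus $z\in\omega_Y(x)$.
\end{proof}

\section{Property (N)}

In this section $Y$ is a fixed vector field, and $K$ is a non-empty compact
invariant set of $Y$ with a singular-hyperbolic splitting.

\begin{defi}[The Property (N)]
The set $K$ has {\em the Property (N)} if, whenever $h:M\to\mathbb R$ is smooth
and $h|K$ attains its minimum at $p$, the differential $dh(p)$ vanishes on $E^c_p$.
\end{defi}

For a covector $\zeta$ at $z\in M$ and $s\in\mathbb R$, let
$$
\Phi_s\zeta=\zeta\circ DY_s(Y_{-s}(z)),
$$
which is a covector at $Y_{-s}(z)$. Then $\Phi$ is a continuous flow on $T^*M$
and $|\Phi_s\zeta|\leq e^{\kappa|s|}|\zeta|$ for some constant $\kappa>0$. Since
$DY_s$ preserves $Y$, the number $\zeta(Y)$ is constant along the orbits of
$\Phi$. The following lemma is a dual form of the hyperbolicity of non-singular
sets \cite{mpp}.

\begin{lemma}
\label{growth}
Suppose that $K$ is non-singular, and let $\zeta$ be a covector at $z\in K$ with
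$\zeta(Y)=0$.
\begin{enumerate}
\item[(a)] If $\zeta|E^c_z\neq0$, then $|\Phi_s\zeta|$ grows exponentially as $s\to+\infty$.
\item[(b)] If $\zeta|E^s_z\neq0$, then $|\Phi_s\zeta|$ grows exponentially as $s\to-\infty$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $v\in T_zM$ put $v_s=DY_{-s}(z)v$, so that $(\Phi_s\zeta)(v_s)=\zeta(v)$.
Item (b) follows by taking $v\in E^s_z$ with $\zeta(v)\neq0$.

The $E^s$-component of $Y$ over $K$ is invariant and bounded, so it vanishes by
Definition \ref{sh}(1). Thus $Y$ lies in $E^c$. For (a), take $v\in E^c_z$ with
$\zeta(v)\neq0$. By Definition \ref{sh}(3), the parallelogram spanned by $v_s$
and $Y(Y_{-s}(z))$ has area $O(e^{-\lambda s})$ as $s\to+\infty$. As $|Y|$ is
bounded away from zero on $K$, the component $w_s$ of $v_s$ orthogonal to $Y$
has length $O(e^{-\lambda s})$. But $\Phi_s\zeta$ annihilates $Y$, so
$(\Phi_s\zeta)(w_s)=\zeta(v)\neq0$.
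\end{proof}

\begin{thm}
\label{normal}
If $K=\omega_Y(x)=J^+_Y(x)$ and $K$ is non-singular, then $K$ has the Property (N).
\end{thm}

\begin{proof}
For $z\in M$ let $\rho_z\geq0$ be a smooth function vanishing only at $z$.
Let $h|K$ attain its minimum at $p$, and put $\xi=dh(p)$. Adding $\rho_p$ to $h$
does not change $\xi$, so we may assume that $p$ is the only minimum point.
Since $K$ contains the orbit of $p$, we have $\xi(Y)=0$.

Choose positive times $t_n\to\infty$ with $Y_{t_n}(x)\to p$. Let $x_n$ be a
minimum point on $M$ of the $C^1$ function
$$
h\circ Y_{t_n}+t_n\rho_x,
$$
and put $p_n=Y_{t_n}(x_n)$. Comparing $x_n$ with $x$ gives
$$
h(p_n)+t_n\rho_x(x_n)\leq h(Y_{t_n}(x))\longrightarrow h(p).
$$
Since $h$ is bounded, $x_n\to x$. Hence every limit point of $p_n$ lies in
$J^+_Y(x)=K$, and $h\leq h(p)$ at such a point. Therefore $p_n\to p$ and
$\xi_n=dh(p_n)\to\xi$. As $x_n$ is a critical point,
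$\Phi_{t_n}\xi_n=-t_n\,d\rho_x(x_n)$. It follows that the functions
$$
a_n(s)=\frac{|\Phi_s\xi_n|}{1+s},\qquad 0\leq s\leq t_n,
$$
are bounded at both endpoints, uniformly in $n$. Let $s_n$ be a maximum point of $a_n$.

Suppose that $\xi|E^c_p\neq0$. For each fixed $s\geq0$ we have
$a_n(s)\to|\Phi_s\xi|/(1+s)$, which is unbounded in $s$ by Lemma
\ref{growth}(a). So $a_n(s_n)\to\infty$. The functions $\log a_n$ are
$(\kappa+1)$-Lipschitz, and therefore
$$
s_n\to\infty\qquad\mbox{and}\qquad t_n-s_n\to\infty.
$$
The unit covector $\zeta_n=\Phi_{s_n}\xi_n/|\Phi_{s_n}\xi_n|$ is based at
$Y_{t_n-s_n}(x_n)$. Along a subsequence, $\zeta_n$ thus converges to a unit
covector $\zeta$ based at a point of $J^+_Y(x)=K$. Moreover
$$
\zeta(Y)=\lim\frac{\xi_n(Y)}{|\Phi_{s_n}\xi_n|}=0.
$$
For fixed $s\in\mathbb R$ and large $n$, the inequality $a_n(s_n+s)\leq a_n(s_n)$ reads
$$
|\Phi_s\zeta_n|\leq\frac{1+s_n+s}{1+s_n}.
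$$
Hence $|\Phi_s\zeta|\leq1$ for all $s\in\mathbb R$. By Lemma \ref{growth},
$\zeta$ vanishes on both $E^c$ and $E^s$. This contradicts $|\zeta|=1$.
\end{proof}

\section{The distance function and the Property (N)}

We first adapt the metric. Take a continuous inner product on $T_\Lambda M$
for which $E^s\perp E^c$, and choose $T>0$ such that $\|DX_t|E^s\|<1/2$ for
$t\geq T$. Let $N$ be the compact set of unit vectors over $\Lambda$ that are
orthogonal to $E^c$. Then
\begin{equation}
\label{half}
|DX_t\,u|<\tfrac12\qquad\mbox{for all } u\in N \mbox{ and } t\in[T,2T].
\end{equation}
Using a partition of unity, we approximate this inner product uniformly on
$\Lambda$ by a smooth Riemannian metric on $M$. By compactness, \eqref{half}
remains true for a close enough approximation, with $N$ defined by the new
metric. We use this metric from now on.

\begin{thm}
\label{contract}
For every small $\delta>0$ and every $Y$ close to $X$, the following holds. If
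$K\subset B_\delta(\Lambda)$ is a non-empty compact invariant set of $Y$ with
the Property (N), then
$$
d(Y_t(q),K)\leq\tfrac12\,d(q,K)\qquad
\mbox{whenever } d(q,K)\leq\delta \mbox{ and } t\in[T,2T].
$$
\end{thm}

\begin{proof}
By \eqref{half} and continuity, $N$ has a neighborhood $\mathcal N$ in $TM$ such
that $|DY_t\,u|<1/2$ for all $u\in\mathcal N$, all $t\in[T,2T]$ and all $Y$ close to
$X$. Take $\delta$ smaller than the injectivity radius, with
$B_\delta(\Lambda)\subset W$. By the continuity in Lemma \ref{split}, if
$\delta$ is small and $Y$ is close to $X$ we also have the following. Let $p\in
B_\delta(\Lambda)$ belong to the maximal invariant set of $Y$ in $W$. Then any
unit-speed geodesic of length at most $\delta$ that leaves $p$ orthogonally to
$E^c_p$ has all its velocity vectors in $\mathcal N$. None of these choices involves $K$.

Now let $0<d(q,K)\leq\delta$, the case $q\in K$ being trivial. Let $p\in K$ be
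a point nearest to $q$, and let $\gamma$ be the minimizing unit-speed geodesic
from $p$ to $q$. Choose a smooth function $h$ that equals $d(q,\cdot)^2$ near
the closed $\delta$-ball around $q$ and exceeds $\delta^2$ outside this ball.
Then $h|K$ attains its minimum at $p$, where the gradient of $h$ is
$-2d(q,p)\gamma'(0)$. The Property (N) gives $\gamma'(0)\perp E^c_p$. So
$\gamma'$ stays in $\mathcal N$, and $Y_t\circ\gamma$ has length at most
$d(q,K)/2$. This curve joins $Y_t(p)\in K$ to $Y_t(q)$.
\end{proof}

\section{Proof of Theorem \ref{A}}

Fix a singularity $\sigma\in\Lambda$, and fix $\delta$ as in Theorem
\ref{contract} with $B_\delta(\Lambda)\subset W$. Let $Y$ be so close to $X$ that
Lemma \ref{split} and Theorem \ref{contract} apply, and that:
\begin{enumerate}
\item[(i)] $\omega_Y(x)\subset B_\delta(\Lambda)$ for all $x\in U$;
\item[(ii)] $d(X_t(q),Y_t(q))\leq\delta/4$ for all $q\in M$ and $t\in[T,2T]$;
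\item[(iii)] $Y$ has a singularity $\sigma_Y$ with $d(\sigma_Y,\sigma)\leq\delta/4$.
\end{enumerate}
Here (i) comes from Lemma \ref{trap} with $\epsilon=\delta/2$, and (iii) from
the hyperbolicity of $\sigma$.

By Lemma \ref{baire} it suffices to prove that $K=\omega_Y(x)$ is singular
whenever $x\in U$ and $J^+_Y(x)=\omega_Y(x)$. Suppose that it is not. Then $K$
has the Property (N) by Theorem \ref{normal}, so Theorem \ref{contract} applies
to it. Put
$$
V=\{q:d(q,K)\leq\delta\},\qquad V'=\{q:d(q,K)\leq3\delta/4\}.
$$
Theorem \ref{contract} and (ii) give $X_t(V)\subset V'\subset V$ for
$t\in[T,2T]$, and hence for all $t\geq T$.

Write $\Lambda=\omega_X(z)$. By (i), $\Lambda$ meets the interior of $V$, so the
positive $X$-orbit of $z$ enters $V$. Consequently $\Lambda\subset V'$. In
particular $\sigma\in V'$, and $\sigma_Y\in V$ by (iii). A second application of
Theorem \ref{contract} yields
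$$
d(\sigma_Y,K)=d(Y_T(\sigma_Y),K)\leq\tfrac12\,d(\sigma_Y,K).
$$
Thus $\sigma_Y\in K$, a contradiction. \qed

\begin{rk}
The theorem of \cite{m,l} is now a consequence. Indeed, an attractor of $Y$
contained in $U$ lies in the interior of $U$ by Lemma \ref{trap}, and it attracts a
neighborhood of itself. By Theorem \ref{A} it contains a singular omega-limit set.
\end{rk}

\section{Persistence of singular-hyperbolic attractors}

We use the terminology of \cite{cm}. A compact invariant set of $Y$ is
{\em Lyapunov stable} if each of its neighborhoods contains the positive orbit
of a smaller one. An {\em $\epsilon$-chain} from $q_0$ to $q_n$, $n\geq1$, is a
sequence $q_0,\dots,q_n$ in $M$ such that each $B_\epsilon(q_{i+1})$ meets
$Y_{t_i}(B_\epsilon(q_i))$ for some $t_i\geq1$. A compact invariant set is
{\em chain-transitive} if, for every $\epsilon>0$, there is an $\epsilon$-chain
from any of its points to any other. The deduction below follows \cite{cm},
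phrased in terms of attracting sets as in Conley's theory \cite{co}.

\begin{proof}[Proof of Theorem \ref{B}]
For $Y$ close to $X$, the block $U$ contains a single singularity $\sigma_Y$ of
$Y$. By Lemma \ref{trap}, $\bigcap_{t\geq0}Y_t(U)$ is an attracting set in the
interior of $U$, and it contains $\sigma_Y$. Let $L$ be the intersection of all
the attracting sets of $Y$ that contain $\sigma_Y$. Every neighborhood of $L$
contains a finite intersection of these sets. Such an intersection is
attracting, hence Lyapunov stable. So $L$ is Lyapunov stable.

By Theorem \ref{A}, $\sigma_Y\in\omega_Y(x)$ for a residual set of $x\in U$. The
orbit of such a point enters the interior of an isolating block of each of the
attracting sets above. Hence $\omega_Y(x)\subset L$.

Fix $\epsilon>0$. The points $x$ just considered are dense in the interior of
$U$, so there is an $\epsilon$-chain from every point of $L$ to $\sigma_Y$.
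Conversely, let $R$ be the open set of endpoints of $\epsilon$-chains starting
at $\sigma_Y$. Then $\sigma_Y\in R$, and $Y_t(\overline R)\subset R$ for
$t\geq1$. So $\bigcap_{t\geq0}Y_t(\overline R)$ is an attracting set that
contains $\sigma_Y$ and lies in $R$. Therefore $L\subset R$, and $L$ is chain-transitive.
\end{proof}

\end{document}
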